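# The exact second-order cost of Gaussian information embedding and of the vector Witsenhausen counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grover, Wagner and Sahai determined, within a factor of 16, the asymptotic cost of embedding a message in a Gaussian host when the decoder must also estimate the modified host. Later work identified the limit. We determine the next term, with its constant, for all costs, host variances and message rates. At rate zero the problem is the vector Witsenhausen counterexample, and there is a dichotomy. Either a linear strategy is optimal in every dimension, or the optimal cost in dimension $m$ exceeds its limit by $(C+o(1))\sqrt{\ln m/m}$ for an explicit $C>0$. The converse rests on an identity showing that every nearly optimal code approximately decodes a dirty-paper auxiliary vector.

## 1. Problem and results

Logarithms are natural. For random vectors in $\mathbb R^m$, write $\langle A,B\rangle=\frac1m\mathbb E[A\cdot B]$ and $\|A\|^2=\langle A,A\rangle$. The Euclidean norm is $|\cdot|$.

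Fix $k,\sigma>0$ and $R\ge0$. The host $X_0\sim\mathcal N(0,\sigma^2I_m)$, the noise $Z\sim\mathcal N(0,I_m)$ and the message $M$, uniform on $\lceil e^{mR}\rceil$ values, are independent. A *code* consists of an encoder $X_1=X_1(M,X_0)$ and decoders $\hat X(Y)$, $\hat M(Y)$, where $Y=X_1+Z$. Its cost is
$$J=k^2\|X_1-X_0\|^2+\|X_1-\hat X\|^2 .$$
Let $J_m$ be the infimum of $J$ over codes with $\Pr(\hat M\ne M)\le\varepsilon_m$. For $R=0$ the constraint is void, and this is the $m$-dimensional Witsenhausen problem [2, 3]. For $R>0$ we assume throughout that
$$\varepsilon_m\le m^{-1/2},\qquad \ln(1/\varepsilon_m)=o(m).$$
Put
$$\Lambda_m=\begin{cases}\frac12\ln m,&R=0,\\ \ln(1/\varepsilon_m),&R>0.\end{cases}$$

### Previous results

Grover, Wagner and Sahai [1] proved a lower bound on the distortion. They deduced that linear scaling combined with dirty-paper coding [3, 4] is asymptotically within a factor 16 of optimal, and numerically within 1.3 when $R=0$.

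Choudhuri and Mitra [5] showed that this scheme is asymptotically optimal for $R=0$; see the account in [7]. Xu, Lu, Guang and Xu [6] obtained matching asymptotic bounds for the Gaussian problem with a message. I therefore claim no novelty for the value of $\lim J_m$. I have not consulted the full texts of [5, 6], and the proofs below do not use them.

In finite dimension with $R=0$, Grover, Park and Sahai [8] determined $J_m$ within a constant factor. Lu and Li [9] recently found the exact region in which linear strategies are optimal for $m=1$.

To my knowledge, the rate of convergence of $J_m$ was not known, even in order of magnitude. Scarlett [10] found the dispersion of dirty-paper coding, where there is no estimation cost. For expected distortion in joint source–channel coding, the analogous question is the long-standing problem studied by Kochman, Ordentlich and Polyanskiy [11], who proved an $\Omega(m^{-1/2})$ bound in a binary example.

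### New results

For $r\ge0$, $p\ge e^{2r}-1$ and $\tau\ge0$, define
$$\delta_r(p,\tau)=\frac1{1+p}\left(\frac{e^r\tau}{\sqrt{1+p+\tau^2}}-\sqrt{p(1+p-e^{2r})}\right).$$
Let
$$\Phi(p,\tau)=k^2\big(p+(\sigma-\tau)^2\big)+\delta_R(p,\tau)_+^2,\qquad J_*=\min_{p\ge e^{2R}-1,\ \tau\ge0}\Phi(p,\tau).$$

If $\sigma>1/2$, let $d_\sigma\in(0,1)$ solve $\sigma(2-d)\sqrt{1-d^2}=1$. Otherwise let $d_\sigma=0$. Put
$$\psi(d)=d(2-d)(1+d)^2,\qquad k_c(\sigma)=\sqrt{\psi(d_\sigma)}.$$
This is the scalar threshold of [9], whose parameter $q_\sigma$ equals $1-d_\sigma$.

**Theorem 1.**

(a) If $R=0$ and $k\ge k_c(\sigma)$, then $J_m=J_*$ for every $m$, and a linear strategy is optimal.

(b) In all other cases, every minimizer $(p,\tau)$ of $\Phi$ has $p>e^{2R}-1$ and $\delta:=\delta_R(p,\tau)>0$. Define
$$\Delta=\frac{p+\tau^2}{1+p+\tau^2}-\delta^2,\qquad V=\Delta-\frac{\Delta^2}2,\qquad \lambda=\frac{\partial}{\partial r}\,\delta_r(p,\tau)^2\Big|_{r=R}.$$
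Then $\lambda,V>0$, and
$$\boxed{\,J_m=J_*+(\lambda+o(1))\sqrt{\frac{2V\Lambda_m}{m}}\,}$$

For $R=0$ the constants simplify to $\lambda=2\delta(1+\delta)$ and $\Delta=p(1+\delta)^2$, and the second term is $\lambda\sqrt{V\ln m/m}$. At the standard benchmark $\sigma=5$, $k=0.2$, this gives $J_*\approx0.0371$ and $\lambda\sqrt V\approx0.053$.

The same expansion holds under a power constraint. Let $\mathrm{MMSE}_m(P)$ be the infimum of $\|X_1-\hat X\|^2$ over codes with error probability at most $\varepsilon_m$ and power $\|X_1-X_0\|^2\le P$. The power constraint may be imposed on average or for each message. Put
$$D(P)=\min\{\delta_R(p,\tau)_+^2:\ p\ge e^{2R}-1,\ \tau\ge0,\ p+(\sigma-\tau)^2\le P\}.$$

**Corollary 2.** Suppose $P>e^{2R}-1$ and $D(P)>0$, and let $(p,\tau)$ attain $D(P)$. If $p=0$, then $\mathrm{MMSE}_m(P)=D(P)$ for all $m$. If $p>0$, then, with $\lambda,V$ defined from $(p,\tau)$ as above,
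$$\mathrm{MMSE}_m(P)=D(P)+(\lambda+o(1))\sqrt{2V\Lambda_m/m}.$$

The main work is the lower bound. Section 4 shows that the excess cost is at least $\lambda$ times the non-Gaussianity of $Y$, up to a negligible Fano term. Section 6 perturbs a good code slightly. A change of measure shows that the perturbed code is still asymptotically optimal, and this determines how much the perturbation reduces the non-Gaussianity. Since non-Gaussianity is nonnegative, the original code had at least that much. The idea of comparing with a slightly worse channel also appears in [8, 11].

## 2. Entropy and geometry

We consider only codes of finite cost. Define the non-Gaussianity
$$\mathcal D(A\mid B)=\tfrac12\ln(2\pi e\|A\|^2)-\tfrac1mh(A\mid B)=\tfrac1m\mathbb E\,\mathrm{KL}\big(P_{A|B}\,\big\|\,\mathcal N(0,\|A\|^2I)\big).$$
Write $\mathcal D(A)$ when there is no conditioning. Then $0\le\mathcal D(A)\le\mathcal D(A\mid B)$.

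**Lemma 3.** If $F$ equals $X_0$ minus a square-integrable function of $Y$, then
$$\ln\frac{\|Y\|\,\|F\|}{\sigma}=\frac{I(M;Y)}m+\mathcal D(Y)+\mathcal D(F\mid Y,M).$$

*Proof.* Given $M$, the shears $(X_0,Z)\mapsto(X_0,Y)\mapsto(F,Y)$ preserve Lebesgue measure. Hence
$$h(X_0)+h(Z)=h(F,Y\mid M)=h(Y)-I(M;Y)+h(F\mid Y,M).\qquad\square$$

A *configuration* is a quadruple $(x_0,x_1,z,\hat x)$ in a real Hilbert space with $\|x_0\|=\sigma$, $\|z\|=1$ and $z\perp x_0,x_1$. Put
$$y=x_1+z,\qquad\tau=\langle x_0,x_1\rangle/\sigma,\qquad p=\|x_1\|^2-\tau^2,\qquad b=\|y\|^{-2}=(1+p+\tau^2)^{-1}.$$
Then $\|x_1-x_0\|^2=p+(\sigma-\tau)^2$. The cost of a configuration is defined as for codes, and its *rate* is
$$\mathcal R=\ln\frac{\|y\|\operatorname{dist}(x_0,\operatorname{span}(y,\hat x))}{\sigma}.$$
By Lemma 3, a code is a configuration with $\mathcal R\ge I(M;Y)/m$.

**Lemma 4.** If $\mathcal R\ge r\ge0$, then $p\ge e^{2r}-1$ and $\|x_1-\hat x\|\ge\delta_r(p,|\tau|)$. In particular, every configuration with $\mathcal R\ge R$ has cost at least $J_*$.

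*Proof.* The components of $x_0$ and $x_1$ orthogonal to $y$ have squared norms $\sigma^2b(1+p)$ and $1-b$, and inner product $\sigma\tau b$. They can therefore be written as
$$\sigma\sqrt{b(1+p)}\,\phi_0\quad\text{and}\quad A\phi_0+B\phi_1,\qquad A=\tau\sqrt{\frac b{1+p}},\quad B=\sqrt{\frac p{1+p}},$$
with $\phi_0,\phi_1$ orthonormal. (Omit $\phi_1$ if $p=0$.)

Let $\phi$ be the unit vector along the component of $x_0$ orthogonal to $\operatorname{span}(y,\hat x)$, and put $c=\langle\phi,\phi_0\rangle$. Then $e^{\mathcal R}=c\sqrt{1+p}$, so $1\ge c\ge e^r/\sqrt{1+p}$. Since $\phi\perp\hat x$,
$$\|x_1-\hat x\|\ge|\langle\phi,x_1\rangle|\ge|A|c-B\sqrt{1-c^2}.$$
The right side is nondecreasing in $c$ and equals $\delta_r(p,|\tau|)$ at $c=e^r/\sqrt{1+p}$. $\square$

### The extremal configuration

Let $p>0$, $\tau\ge0$ and $0\le r\le\frac12\ln(1+p)$. In $\mathbb R^3$ take
$$x_0=(\sigma,0,0),\qquad x_1=(\tau,\sqrt p,0),\qquad z=(0,0,1).$$
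In the notation of the last proof, put
$$c=\frac{e^r}{\sqrt{1+p}},\qquad\phi=c\phi_0-\sqrt{1-c^2}\,\phi_1,\qquad\delta=\delta_r(p,\tau),\qquad\hat x=x_1-\delta\phi.$$
We call this configuration the *model* with parameters $(p,\tau,r)$. It satisfies
$$\phi\perp y,\hat x,\qquad\langle\phi,x_0\rangle=\sigma e^r\sqrt b,\qquad\langle\phi,x_1\rangle=\delta=-\langle\phi,z\rangle.$$

Set $a=1-\delta^2$ and $\Delta=a-b$. Since $A^2+B^2=1-b$,
$$\Delta=\big(A\sqrt{1-c^2}+Bc\big)^2\in(0,1).$$
Define
$$n=\frac{\phi+\delta z}{\sqrt a},\qquad w=\frac{\delta}{\sqrt a}\,n,\qquad u=x_1-w,\qquad q=aw-bx_1=\Delta x_1-au.$$
Here $n$ is a unit vector in the plane $z^\perp$, and $w$ is the projection of $x_1$ on it. Thus $u,n,z$ are orthogonal, with $\|w\|^2=1/a-1$ and $\|u\|^2=\Delta/(ab)>0$. Substitution gives
$$\hat x=au+(1-a)y,\qquad x_1-\hat x=aw-(1-a)z,\qquad n=\sqrt a\,\phi+\delta\sqrt a\,(y-u),\tag{1}$$
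$$\|q\|^2=\Delta(1-\Delta),\qquad\langle q,x_1\rangle=-\Delta.\tag{2}$$
By (1), $y$ and $\hat x$ are linearly independent. So they span $\phi^\perp$, and $\mathcal R=r$.

The projection of $u$ on $y$ is $(\Delta/a)y$. Also $\operatorname{dist}(u,\mathbb Rx_0)^2=\|u\|^2\langle n,x_0\rangle^2/\sigma^2$. Hence
$$v_1:=\operatorname{dist}(u,\mathbb Ry)^2=\frac\Delta{a^2},\qquad v_0:=\operatorname{dist}(u,\mathbb Rx_0)^2=e^{2r}v_1.\tag{3}$$
The vector $u$ is the dirty-paper auxiliary variable.

**Lemma 5.** The function $\delta_R(p,\tau)_+^2$ is convex in the coordinates $(S,\tau)$, where $S=p+\tau^2$.

*Proof.* Every admissible $(p,\tau)$ is realized by a configuration with $\mathcal R\ge R$ and $\|x_1-\hat x\|=\delta_R(p,\tau)_+$. For $p>0$, use the model with $r=R$; if $\delta_R<0$, increase $r$ until $\delta_r=0$. For $p=0$, which forces $R=0$, let $\hat x$ be the projection of $x_1$ on $y$.

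Take the orthogonal direct sum of two such configurations, scaled by $\sqrt\theta$ and $\sqrt{1-\theta}$. This averages $S$, $\tau$, $\|y\|^2$ and $\|x_1-\hat x\|^2$. The squared distance in the definition of $\mathcal R$ is at least the average of the two squared distances. By Cauchy–Schwarz, $\mathcal R\ge R$ still holds. Now apply Lemma 4. $\square$

## 3. The minimizers, and proof of Theorem 1(a)

The function $\Phi$ is continuous and coercive, so it has a minimizer. Every minimizer has the following properties.

- **$\tau>0$.** Near $\tau=0$ we have $(\delta_R)_+^2=O(\tau^2)$, while the power term decreases linearly.
- **$\delta>0$.** Otherwise $\tau>0$ forces $p>e^{2R}-1$, and $\partial_p\Phi=k^2\ne0$ there.
- **$p>e^{2R}-1$ if $R>0$.** At the boundary, increasing $p$ by $\gamma$ lowers $\delta^2$ by order $\sqrt\gamma$.

It remains to decide when $p=0$ is optimal for $R=0$. The power $S-2\sigma\tau+\sigma^2$ is affine in $(S,\tau)$, so $\Phi$ is convex in these coordinates by Lemma 5. Hence $(0,\tau)$, with $\tau>0$, is a minimizer exactly when $\partial_\tau\Phi=0$ and $\partial_p\Phi\ge0$. With $d=\tau/\sqrt{1+\tau^2}$, these conditions read
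$$\sigma=\tau\left(1+\frac{(1-d^2)^2}{k^2}\right),\qquad k^2\ge2d+3d^2-d^4=\psi(d).\tag{4}$$
We have
$$\tau\left(1+\frac{(1-d^2)^2}{\psi(d)}\right)=\frac1{(2-d)\sqrt{1-d^2}},$$
and the right side increases from $1/2$ to $\infty$ on $(0,1)$. So, given the equation in (4), the inequality in (4) is equivalent to $d\ge d_\sigma$.

Since $\psi$ is increasing, (4) implies $k\ge k_c$. Conversely, suppose $k\ge k_c$. The right side of the equation in (4) is at most $\sigma$ at $d=d_\sigma$, and it tends to infinity as $d\to1$. So the equation has a positive root $d\ge d_\sigma$, and (4) holds.

Thus a minimizer with $p=0$ exists exactly in case (a). In that case $X_1=(\tau/\sigma)X_0$ with linear estimation costs $J_*$, while Lemmas 3 and 4 give $J_m\ge J_*$. This proves (a) and the first assertion of (b).

## 4. An identity for the excess cost

In Sections 4–6, fix any minimizer $(p,\tau)$ with $p>0$. Then $p>e^{2R}-1$ and $\tau,\delta>0$. Lower-case vectors refer to the model $(p,\tau,R)$.

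Given a code, let $U,W,N,Q$ be the linear combinations of $X_0,X_1$ with the same coefficients that express $u,w,n,q$ in terms of $x_0,x_1$. Put
$$\hat U(Y)=\frac{\hat X(Y)-(1-a)Y}{a},\qquad\Xi=a\big(U-\hat U(Y)\big).$$

**Proposition 6.** There are constants $\alpha,\beta,\mu,\eta,\kappa>0$ such that every code, in every dimension, satisfies
$$J-J_*=\lambda\left(\frac{\|Y\|\,\|F\|}{\sigma e^R}-1\right)+\big(\sqrt\mu\,\|Y\|-\sqrt\eta\,\|F\|\big)^2+\kappa\|\Xi\|^2,\tag{5}$$
where $F=X_0-\alpha Y+\beta(Y-\hat X)$. If its error probability is $\varepsilon$, then
$$J-J_*+\lambda\Big(R\varepsilon+\frac{\ln2}m\Big)\ \ge\ \lambda\mathcal D(Y)+\lambda\mathcal D(F\mid Y,M)+\kappa\|\Xi\|^2.\tag{6}$$

*Proof.* In $\mathbb R^3$, fix $x_0,z$ and vary $x_1\in z^\perp$ and $\zeta=x_1-\hat x\in\mathbb R^3$. By Lemma 4, the model minimizes the cost subject to $\mathcal R\ge R$.

In the model, write the component of $x_0$ orthogonal to $\operatorname{span}(y,\hat x)$ as
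$$f=\sigma e^R\sqrt b\,\phi=x_0-\alpha y+\beta(z+\zeta).$$
This defines $\alpha$ and $\beta$. These coefficients minimize $\|f\|$, so they may be held fixed when differentiating $\mathcal R$. With $\Pi$ the projection on $z^\perp$,
$$\nabla_\zeta\mathcal R=\frac{\beta f}{\|f\|^2},\qquad\nabla_{x_1}\mathcal R=\frac{x_1}{\|y\|^2}-\frac{\alpha\Pi f}{\|f\|^2}.$$
The two do not both vanish: if $\beta=0$, then $\Pi f=x_0-\alpha x_1$, and $x_0,x_1$ are linearly independent.

So there is a Lagrange multiplier. Along the models $(p,\tau,r)$ the rate is $r$, and the cost has derivative $\lambda$ at $r=R$. Hence the multiplier equals $\lambda$. It is positive because $\delta>0$ and $\partial_r\delta_r>0$. With $\mu=\lambda/(2\|y\|^2)$ and $\eta=\lambda/(2\|f\|^2)$, the Lagrange equations are
$$\zeta=\eta\beta f,\qquad k^2(x_1-x_0)=\mu x_1-\eta\alpha\Pi f.\tag{7}$$
Both $\zeta$ and $f$ are positive multiples of $\phi$, so $\beta>0$. From $f,\zeta\perp y$ we get $\alpha=b(\sigma\tau+\beta)>0$.

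Put $\kappa=1-\eta\beta^2$ and $g=x_0-\alpha y+\beta z$. Then $g=f-\beta\zeta=\kappa f$. Since $\Pi g=x_0-\alpha x_1\ne0$, we have $\kappa\ne0$. Set $\nu=\eta/\kappa$. Comparing the coefficients of $x_0$ and $x_1$ in (7) gives
$$k^2=\nu\alpha=\mu+\nu\alpha^2.\tag{8}$$
Thus $\nu,\kappa>0$. By (1) and (7), also $\nu\beta g=aw-(1-a)z$.

Now take a code and put $G=X_0-\alpha Y+\beta Z$. Since $x_0,x_1,z$ are linearly independent, the last relation gives $\nu\beta G=aW-(1-a)Z$. Hence
$$\Xi=(X_1-\hat X)-\nu\beta G,\qquad F=G+\beta(X_1-\hat X)=G/\kappa+\beta\Xi.\tag{9}$$
Expanding squares yields $\|X_1-\hat X\|^2=\eta\|F\|^2+\kappa\|\Xi\|^2-\nu\|G\|^2$. Therefore
$$J=\mu\|Y\|^2+\eta\|F\|^2+\kappa\|\Xi\|^2+\Big[k^2\|X_1-X_0\|^2-\mu\|Y\|^2-\nu\|G\|^2\Big].$$
By (8), the terms in $\|X_1\|^2$ and $\langle X_0,X_1\rangle$ cancel inside the bracket. So the bracket has the same value for every configuration. Evaluating in the model shows that this value is $J_*-\lambda$. Since $2\sqrt{\mu\eta}=\lambda/(\sigma e^R)$, we obtain (5).

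Inequality (6) follows from $x-1\ge\ln x$, Lemma 3, and Fano's inequality $I(M;Y)\ge(1-\varepsilon)mR-\ln2$. $\square$

Call a sequence of codes *good* if its error probability tends to zero and $\limsup J\le J_*$.

**Lemma 7.** For a good sequence:

(i) $\|\Xi\|$, $\mathcal D(Y)$ and $\mathcal D(F\mid Y,M)$ tend to zero, $\|Y\|\to\|y\|$, and $\|F\|\to\|f\|$.

(ii) For any fixed linear combinations $A,B$ of $X_0,X_1,Z$, the variable $A\cdot B/m$ converges in $L^1$ to the corresponding inner product in the model.

*Proof.* The first three limits follow from (6). The first term on the right of (5) is at least $-o(1)$, by Lemma 3 and Fano's inequality. So all three terms there tend to zero, which gives the limits of $\|Y\|$ and $\|F\|$.

Under $\mathcal N(0,\|Y\|^2I)$, a fixed deviation of $|Y|^2/m$ from $\|Y\|^2$ has probability $e^{-\Omega(m)}$. Use the standard bound
$$P(E)\le\frac{\mathrm{KL}(P\|P')+\ln2}{\ln(1/P'(E))}.$$
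Since $\mathcal D(Y)\to0$, it shows that $|Y|^2/m\to\|y\|^2$ in probability. These variables are nonnegative and their means converge to the same limit, so the convergence holds in $L^1$.

The same argument applies to $F$, and then (9) gives the conclusion for $G$. Also $|X_0|^2/m\to\sigma^2$, $|Z|^2/m\to1$ and $Z\cdot X_i/m\to0$ in $L^2$. Thus $|X_1|^2/m$ and $|X_0-\alpha X_1|^2/m$ converge in $L^1$ to their model values. Since $\alpha\ne0$, so does $X_0\cdot X_1/m$. $\square$

From now on put $\omega=\sqrt{2\Lambda_m/m}$. Then $\omega\to0$ and $e^{-\Lambda_m}\le m^{-1/2}=o(\omega)$.

## 5. The upper bound

We use the conditional Poisson matching lemma of Li and Anantharam [12, Lemma 2], in the following form.

> Let $\pi_{\rm e}(\cdot\mid x)$ and $\pi_{\rm d}(\cdot\mid y)$ be conditional densities with respect to a common $\sigma$-finite measure. There is shared randomness, independent of $X$, with the following property. An encoder seeing $X$ selects $T\sim\pi_{\rm e}(\cdot\mid X)$. A decoder seeing the output $Y$ of a channel with input $(X,T)$ selects $\hat T$, and
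> $$\Pr(\hat T\ne T\mid X,T,Y)\le\min\{1,\ \pi_{\rm e}(T\mid X)/\pi_{\rm d}(T\mid Y)\}.$$

We call the shared randomness the codebook. As in [10], we keep the empirical correlations nearly constant, so that only the noise contributes to the variance.

Fix $t>1$ and $C\ge0$. Use the model $(p_m,\tau,r_m)$ with
$$p_m=p-Cm^{-1/2},\qquad r_m=R+t\sqrt V\,\omega.$$
In the construction, $a,\Delta,u,v_0,v_1$ refer to this model. They converge to their values at $(p,\tau,R)$, and the implied constants are uniform over nearby models.

**Encoder.** Let $\bar X_0=\sigma\sqrt m\,X_0/|X_0|$, so that $\|X_0-\bar X_0\|^2\le2\sigma^2/m$. Let $c_0x_0$ be the projection of $u$ on $x_0$. The encoder selects $T=(U,M)$ with $U=c_0\bar X_0+H$, where $H$ has the law $\mathcal N(0,v_0I)$ conditioned on
$$\big||H|^2-mv_0\big|\le3v_0\sqrt m,\qquad|H\cdot\bar X_0|\le2\sigma\sqrt{mv_0}.$$
By Chebyshev's inequality, this event has probability at least $1-\frac29-\frac14>\frac12$.

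Form $X_1,W,Q$ from $\bar X_0,U$ as $x_1,w,q$ are formed from $x_0,u$. All Euclidean inner products among these vectors equal $m$ times their model values, up to $O(\sqrt m)$. So for almost every codebook and every message, the power is
$$p_m+(\sigma-\tau)^2+O(m^{-1/2}).\tag{10}$$

**Decoder.** Let $\pi_{\rm d}(\cdot\mid Y)$ be the product of $\mathcal N((\Delta/a)Y,v_1I)$ and the uniform law on messages. Project the decoded vector onto the ball of radius $(\|u\|+1)\sqrt m$ to get $\tilde U$, and output $\hat X=a\tilde U+(1-a)Y$.

**Error probability.** Since $U-(\Delta/a)Y=-(Q+\Delta Z)/a$, equation (3) gives
$$\ln\frac{\pi_{\rm e}}{\pi_{\rm d}}\le-m(r_m-R)+\frac{|Q+\Delta Z|^2}{2\Delta}-\frac m2+O(\sqrt m).$$
For $0<s\le\frac12$,
$$\mathbb E\Big[e^{s|Q+\Delta Z|^2/(2\Delta)}\,\Big|\,Q\Big]=(1-s\Delta)^{-m/2}\exp\frac{s|Q|^2}{2\Delta(1-s\Delta)}.$$
Use $\min(1,x)\le x^s$ and (2). The probability $\bar\varepsilon=\Pr(\hat T\ne T)$ then satisfies
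$$\ln\bar\varepsilon\le-sm(r_m-R)+\tfrac12ms^2(V+o(1))+O(s\sqrt m+ms^3).$$
Taking $s=t\omega/\sqrt V$ gives $\ln\bar\varepsilon\le-(t^2-o(1))\Lambda_m$. Hence $\bar\varepsilon=o(e^{-\Lambda_m})$.

**Cost.** For large $m$, on the event $\hat T=T$ we have $X_1-\hat X=aW-(1-a)Z$. In all cases $|X_1-\hat X|^2=O(m+|Z|^2)$, and $\mathbb E[|Z|^2;\hat T\ne T]\le m\bar\varepsilon+\sqrt{2m}$. So the mean distortion is at most
$$\delta_{r_m}(p_m,\tau)^2+O(m^{-1/2}+\bar\varepsilon).$$
Together with (10), this bounds the cost averaged over codebooks by $J_*+(t\lambda\sqrt V+o(1))\omega$.

**Fixing a codebook.** The left side of (6) is nonnegative for each codebook, and its mean is at most $(t\lambda\sqrt V+o(1))\omega$. By Markov's inequality, the codebooks with error probability at most $e^{-\Lambda_m}$ have probability $1-o(1)$. One of them therefore satisfies
$$J\le J_*+(t\lambda\sqrt V+o(1))\omega.$$
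Letting $t\downarrow1$ proves the upper bound in Theorem 1(b).

## 6. The lower bound

We need a one-sided continuity property of entropy, in the spirit of Polyanskiy and Wu [13].

**Lemma 8.** Let $Y_1=A+\sqrt v\,Z_1$, where $A$ is square-integrable and $Z_1$ is an independent standard Gaussian vector. For any square-integrable $B$ on the same probability space,
$$\frac{h(B)-h(Y_1)}m\le\frac{\langle\mathbb E[Z_1\mid Y_1],\,B-Y_1\rangle}{\sqrt v}+\frac{\|B-Y_1\|^2}{2v}.$$

*Proof.* Let $\pi$ be the density of $Y_1$. Up to a constant, $\ln\pi(x)+|x|^2/(2v)$ is a log-Laplace transform, so it is convex. Also $-\nabla\ln\pi(Y_1)=\mathbb E[Z_1\mid Y_1]/\sqrt v$. Hence
$$-\ln\pi(B)\le-\ln\pi(Y_1)+\frac{\mathbb E[Z_1\mid Y_1]\cdot(B-Y_1)}{\sqrt v}+\frac{|B-Y_1|^2}{2v}.$$
Take expectations and use $h(B)\le-\mathbb E\ln\pi(B)$. $\square$

In particular, for fixed $v$, $\|B-Y_1\|\to0$ implies $h(B)\le h(Y_1)+o(m)$. The same holds conditionally on $M$.

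By Section 5, it suffices to consider admissible codes with $J\le J_*+O(\omega)$. They form a good sequence. Return to the notation of Section 4, fix $0<t<1$, and define
$$s=\frac{t\omega}{\sqrt V},\qquad\rho=1+\frac{s\Delta}2,\qquad X_1'=\frac{X_1+sQ}\rho,\qquad Y'=X_1'+Z.$$
Then $X_1'$ is a function of $(M,X_0)$, so it is an encoder. Moreover,
$$X_1'-X_1=\frac s\rho\Big(Q-\frac\Delta2X_1\Big),\qquad\|X_1'-X_1\|=O(s).\tag{11}$$

### Step 1. Change of measure

Given $(M,X_0)$, we have $\rho Y'\sim\mathcal N(X_1+sQ,\rho^2I)$ and $Y\sim\mathcal N(X_1,I)$. The log-likelihood ratio of these laws, evaluated at $\rho Y'$, is
$$\ell=m\Big(\frac{\rho^2-1}2-\ln\rho\Big)+\frac{s^2}2|Q|^2+\frac{\rho^2-1}2(|Z|^2-m)+s\rho\,Q\cdot Z.$$
The last two terms have $L^2$ norm $O(s\sqrt m)=o(ms^2)$. By Lemma 7(ii) and (2),
$$\frac{\ell}{ms^2}\to\frac{\Delta^2}4+\frac{\Delta(1-\Delta)}2=\frac V2\quad\text{in probability}.$$
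Equivalently, $\ell/\Lambda_m\to t^2$. For $t^2<\theta<1$ and any measurable set $\mathcal B$,
$$\Pr\big((M,X_0,\rho Y')\in\mathcal B\big)\le\Pr(\ell>\theta\Lambda_m)+e^{\theta\Lambda_m}\Pr\big((M,X_0,Y)\in\mathcal B\big).$$
Consequently, for any sequence of sets $\mathcal B$,
$$\Pr\big((M,X_0,Y)\in\mathcal B\big)\le e^{-(1-o(1))\Lambda_m}\ \Longrightarrow\ \Pr\big((M,X_0,\rho Y')\in\mathcal B\big)\to0.\tag{12}$$

### Step 2. The perturbed codes are good

Equip $X_1'$ with the decoders $\hat M(\rho Y')$ and $\hat X'=\mathbb E[X_1'\mid Y']$. By (12), the error probability tends to zero. By (11) and Lemma 7, the power tends to $p+(\sigma-\tau)^2$. It remains to prove
$$\limsup\|X_1'-\hat X'\|\le\delta.\tag{13}$$

**Case $R=0$.** By (6), $\|U-\hat U(Y)\|^2=O(\omega)$. Markov's inequality gives
$$\Pr\big(|U-\hat U(Y)|^2>m/\ln m\big)=O(\omega\ln m)=e^{-(1-o(1))\Lambda_m}.$$
By (12), $|U-\hat U(\rho Y')|^2/m\to0$ in probability.

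Let $\tilde U$ be the projection of $\hat U(\rho Y')$ onto the ball of radius $(\|u\|+1)\sqrt m$. By Lemma 7(ii), $U$ lies in that ball with probability tending to one, and $|U|^2/m$ is uniformly integrable. Hence $\|U-\tilde U\|\to0$.

The estimator $a\tilde U+(1-a)Y'$ of $X_1'$ therefore has error norm $\|aW-(1-a)Z\|+o(1)\to\delta$. This proves (13).

**Case $R>0$.** Here Markov's inequality is too weak when $\varepsilon_m$ is very small. We show instead that the estimation error stays at $\delta$ once the message is known.

Write $A\approx B$ if the laws of $(M,A)$ and $(M,B)$ can be coupled, with the same $M$, so that $\|A-B\|\to0$. This relation is transitive, by the triangle inequality for the Wasserstein distance. It is preserved by taking fixed linear combinations and by adjoining independent Gaussian vectors. Let $Z_1,Z_2$ be standard Gaussian vectors independent of each other and of everything else.

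*(i) We show that $(U,N)\approx(U,Z_1)$.* Talagrand's inequality [14] states that
$$W_2^2\big(P,\mathcal N(0,vI)\big)\le2v\,\mathrm{KL}\big(P\,\|\,\mathcal N(0,vI)\big).$$
Apply it to $F$ conditionally on $(Y,M)$. Lemma 7(i) gives
$$\big(Y,\hat U(Y),F/\|f\|\big)\approx\big(Y,\hat U(Y),Z_1\big),$$
and allows $\hat U(Y)$ to be replaced by $U$ on both sides.

In the model, $\phi=g/(\kappa\|f\|)$. So (1) and (9) show that $N$ differs from $\sqrt a\,F/\|f\|+\delta\sqrt a\,(Y-U)$ by $o(1)$ in norm. Since $\delta\sqrt a\,(Y-U)=\delta^2N+\delta\sqrt a\,Z$, we get
$$(U,N)\approx\big(U,\ \delta^2N+\delta\sqrt a\,Z+\sqrt a\,Z_1\big)\approx\big(U,\ \delta^2N+\sqrt{1-\delta^4}\,Z_1\big).$$
Iterating gives $(U,N)\approx(U,\delta^{2j}N+\sqrt{1-\delta^{4j}}\,Z_1)$ for each fixed $j$. The last pair is within $O(\delta^{2j})$ of $(U,Z_1)$, uniformly in $m$. Since $\delta<1$, the claim follows.

*(ii) An entropy bound.* We have $0<\delta\le\tau\sqrt b$, so
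$$e^{2R}b<(1+p)b=1-\tau^2b\le a.$$
By (3), $\|u\|^2/v_0=e^{-2R}a/b>1$. Thus $x_0$ is a nonzero multiple of $u\pm\sqrt v\,n$, where $v$ is determined by
$$1+\|u\|^2/v=e^{-2R}a/b.$$
Since $1+a\|u\|^2=a/b$ and $R>0$, we have $v>1/a$.

The vector $U\pm\sqrt v\,N$ is the corresponding multiple of $X_0$. It is therefore independent of $M$ and has law $\mathcal N(0,(\|u\|^2+v)I)$. By (i) and Lemma 8,
$$\tfrac1mI(U;U+\sqrt v\,Z_1\mid M)\ge\tfrac12\ln(1+\|u\|^2/v)-o(1)=\tfrac12\ln(a/b)-R-o(1).$$
Fix $0<\gamma<v-1/a$. By data processing, the same lower bound holds when the noise variance $v$ is replaced by $1/a+\gamma$.

By (i) and (11), $Y'+\sqrt\gamma\,Z_2\approx U+\sqrt{1/a+\gamma}\,Z_1$. A second use of Lemma 8 gives
$$\tfrac1mh(Y'+\sqrt\gamma\,Z_2\mid M)\ge\tfrac12\ln(2\pi e/b)-R+\tfrac12\ln(1+a\gamma)-o(1).\tag{14}$$

*(iii) Conclusion.* The message is decodable from $Y'$, and $\|Y'\|^2\to1/b$. So Fano's inequality gives
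$$\tfrac1mh(Y'\mid M)\le\tfrac12\ln(2\pi e/b)-R+o(1).\tag{15}$$
The conditional Fisher information of $Y'$ is $m\|\mathbb E[Z\mid Y',M]\|^2$. Fisher information decreases when independent noise is added, so de Bruijn's identity gives
$$\tfrac1m\big[h(Y'+\sqrt\gamma\,Z_2\mid M)-h(Y'\mid M)\big]\le\tfrac\gamma2\|\mathbb E[Z\mid Y',M]\|^2.$$
Combine this with (14) and (15). Letting $m\to\infty$ and then $\gamma\downarrow0$ yields $\liminf\|\mathbb E[Z\mid Y',M]\|^2\ge a$. Thus
$$\limsup\|Z-\mathbb E[Z\mid Y',M]\|^2\le1-a=\delta^2.$$

In this estimator of $Z$, replace $M$ by $\hat M(\rho Y')$ and project onto the ball of radius $2\sqrt m$. The error can grow only if the message is decoded wrongly or $|Z|>2\sqrt m$. That event has probability $o(1)$, and $|Z|^2/m$ is uniformly integrable. Hence $\limsup\|Z-\mathbb E[Z\mid Y']\|\le\delta$. Since $X_1'-\hat X'=-(Z-\mathbb E[Z\mid Y'])$, this proves (13).

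### Step 3. The decrease in non-Gaussianity

Apply Lemma 7(i) to the perturbed codes. Together with (11), it gives $\|\hat X'-aU-(1-a)Y'\|\to0$. Since $\mathbb E[Z\mid Y']=Y'-\hat X'$,
$$\|\mathbb E[Z\mid Y']-a(W+Z)\|\to0.$$
Use Lemma 8 with $Y_1=Y'$ and $B=Y$. As $Z\perp X_1'-X_1$, we obtain
$$\frac{h(Y')-h(Y)}m\ge\langle aW,\,X_1'-X_1\rangle-o(s).$$
Also, since $\|Y\|^{-2}\to b$,
$$\ln\|Y'\|-\ln\|Y\|=\langle bX_1,\,X_1'-X_1\rangle+o(s).$$
Subtract, and use $Q=aW-bX_1$, (11), Lemma 7(ii) and (2):
$$\mathcal D(Y)-\mathcal D(Y')\ge\frac s\rho\Big\langle Q,\,Q-\frac\Delta2X_1\Big\rangle-o(s)=s\Big(\Delta(1-\Delta)+\frac{\Delta^2}2\Big)-o(s)=sV-o(s).$$
Because $\mathcal D(Y')\ge0$, it follows that $\mathcal D(Y)\ge(t\sqrt V-o(1))\omega$. The Fano term in (6) is $o(\omega)$, so
$$J-J_*\ge(t\lambda\sqrt V-o(1))\,\omega.$$
Letting $t\uparrow1$ completes the proof of Theorem 1. $\blacksquare$

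## 7. Proof of Corollary 2

If $p=0$, then $R=0$. The linear strategy attains $D(P)$, and Lemmas 3 and 4 give the converse in every dimension.

Let $p>0$. By Lemma 5, $D$ is convex. It is also nonincreasing and vanishes for large arguments. At the interior point $P$, where $D(P)>0$, it therefore has a supporting line of some slope $-k^2<0$. For this $k$,
$$J_*=k^2P+D(P).$$
It follows that $(p,\tau)$ minimizes $\Phi$ and that $p+(\sigma-\tau)^2=P$. So Sections 4–6 apply to this minimizer.

The lower bound follows from $k^2P+\mathrm{MMSE}_m(P)\ge J_m$.

For the upper bound, choose $C$ large in Section 5. By (10), the power for every message then lies between $P-O(m^{-1/2})$ and $P$. Subtracting the power term from the cost bound gives the stated distortion. $\blacksquare$
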